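# Energy bounds, critical behavior and excitation gap of the integrable $p$-wave bosonic superfluid in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two-sided bounds on the ground-state energy of the integrable two-species $p$-wave Bose model. They hold for every size, coupling and dimension $D$, and they differ by $O(1)$. Near the Bose Moore-Read point, the energy density equals $-4$ times that of a free Fermi sea, to all orders in $g-g_c$. It therefore vanishes as $(g-g_c)^{1+2/D}$, and the transition is of third order only for $D=1$. We obtain the exact finite-size scaling function, which describes a condensate jumping from one momentum shell to the next. We determine the many-body gap throughout the pair superfluid. For $D\ge2$ we find a third phase, with a condensate at the corner of the Brillouin zone.

## I. Introduction

Richardson-Gaudin (RG) models provide exact eigenstates for pairing Hamiltonians with arbitrary single-particle levels [1,2]. Their hyperbolic family contains the fermionic $p+ip$ superfluid [3,4]. Extracting bulk properties is a separate problem, usually handled by assuming that the Bethe roots fill arcs in the complex plane [5]. Shen, Isaac and Links showed that this assumption can be inconsistent on the fermionic Moore-Read line. They replaced it by a continuum treatment of quadratic identities specific to spin $1/2$ [6].

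Lerma-Hernández, Dukelsky and Ortiz introduced the bosonic $p$-wave model and solved it by Bethe ansatz in any dimension [7]. For the chain, they located a Bose Moore-Read (BMR) point separating a fragmented condensate from a pair Bose superfluid (PBS). From the continuum gap and number equations they obtained a third-order transition and a quasi-boson dispersion. The continuum limit was taken without error estimates, and higher dimensions were not analyzed. Large-size limits of the rational Bose model had been studied earlier [8,9]. The closest rigorous result is the variational formula of Pulé and Zagrebnov for the grand-canonical pressure of a pair boson Hamiltonian [10]. It requires a stabilizing repulsion, which is absent here, and it does not address finite sizes or the spectrum.

In this paper we work at fixed particle number and make no assumption about the distribution of Bethe roots. The main results are:

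- finite-size bounds on the energy, Eqs. (10) and (12);
- the phase diagram in every dimension, including a new condensed phase, Eqs. (14) and (15);
- the critical energy to all orders, Eq. (16), and its finite-size scaling function, Eq. (17);
- the many-body gap and its essential singularity, Eqs. (18) and (22).

## II. The hyperbolic $su$(1,1) RG model

Take a $D$-dimensional hypercubic lattice with $2L$ sites, even side and antiperiodic boundary conditions, and let

$$\varepsilon_{\bf k}=|\eta_{\bf k}|^2=\frac1D\sum_{i=1}^D\sin^2\frac{k_i}{2}.\tag{1}$$

Each pair $({\bf k},-{\bf k})$ is a level, and we order the levels as $0<\varepsilon_1\le\dots\le\varepsilon_L<1$. The phase of $\eta_{\bf k}$ can be absorbed into $K^+_{\bf k}=b^\dagger_{\bf k}a^\dagger_{-\bf k}-a^\dagger_{\bf k}b^\dagger_{-\bf k}$, so we take $\eta_j>0$. For $D=1$ this is the chain of Ref. [7]. For $D=2$ it includes the chiral form factor $[\sin(k_x/2)+i\sin(k_y/2)]/\sqrt2$.

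A level with $\nu_j$ unpaired bosons carries the representation of lowest weight $d_j=1+\nu_j/2$. In terms of the pair number $n_j$,

$$K_j^z=n_j+d_j,\qquad \langle n_j+1|K_j^+|n_j\rangle=\sqrt{(n_j+1)(n_j+2d_j)}.$$

Apart from the constant $\sum_j\varepsilon_j\nu_j$, the Hamiltonian is

$$H=T-GB^\dagger B,\qquad T=2\sum_j\varepsilon_jn_j,\qquad B=\sum_j\eta_jK_j^-,\qquad G>0.\tag{2}$$

Let $E_0=E_0(M)$ be its lowest eigenvalue with $M$ pairs. By the Perron-Frobenius theorem it is simple and has positive amplitudes. For $N=2M$ bosons, the overall ground state has all $\nu_j=0$ (Appendix A). We nevertheless allow any weights $d_j\ge1/2$ in Eqs. (4)–(10).

We use the following result of Ref. [7]. Every solution of the Richardson equations

$$\sum_j\frac{d_j}{\varepsilon_j-e_\alpha}+\sum_{\beta\ne\alpha}\frac1{e_\beta-e_\alpha}+\frac{M-1+\sum_jd_j-1/G}{e_\alpha}=0,\qquad \alpha=1,\dots,M,\tag{3}$$

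gives an eigenstate $\prod_\alpha\big(\sum_j\eta_jK_j^+/(\varepsilon_j-e_\alpha)\big)|0\rangle$ of (2) with eigenvalue $2\sum_\alpha e_\alpha$. The roots $e_\alpha$ are called pairons.

In the thermodynamic limit, $M/L\to\rho>0$ and $GL\to g$. The level distribution tends to a probability measure $d\sigma=\varrho(\varepsilon)d\varepsilon$ on $[0,1]$. Its density is positive, symmetric about $1/2$, and asymptotically proportional to $\varepsilon^{D/2-1}$ near zero. We write $\mathcal N(\varepsilon)=\sigma([0,\varepsilon])$.

## III. Ground state of the $p$-wave Bose Hamiltonian

Let $n$ and $m$ denote configurations of $M$ and $M-1$ pairs, and let $1_j$ denote one pair in level $j$. Then

$$(B\psi)(m)=\sum_j\eta_j\sqrt{(m_j+1)(m_j+2d_j)}\,\psi(m+1_j).$$

For any weights $y_j(m)>0$, the Cauchy-Schwarz inequality gives

$$|(B\psi)(m)|^2\le\sum_i(m_i+2d_i)y_i(m)\ \sum_j\frac{\eta_j^2(m_j+1)}{y_j(m)}|\psi(m+1_j)|^2.$$

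Summing over $m$, we find

$$G\sum_j(m_j+2d_j)y_j(m)\le2\ \text{ for all }m\quad\Longrightarrow\quad H\ge2\sum_jn_j\Big[\varepsilon_j-\frac{\eta_j^2}{y_j(n-1_j)}\Big].\tag{4}$$

This is a Schur test, related to Barta's local-energy bound [11].

For upper bounds we use the states $(\sum_j\xi_jK_j^+)^M|0\rangle$ with $\xi_j>0$. Let $Z_M$ be the coefficient of $z^M$ in $\prod_j(1-z\xi_j^2)^{-2d_j}$. Let $\bar n_j$ and $\bar m_j$ be the mean occupations with $M$ and $M-1$ pairs, and put $a_j=\bar m_j+2d_j$. The matrix elements above give

$$\bar n_j=\frac{Z_{M-1}}{Z_M}\xi_j^2a_j,\qquad \langle B^\dagger B\rangle=\frac{Z_{M-1}}{Z_M}\Big\langle\Big[\sum_j\eta_j\xi_j(m_j+2d_j)\Big]^2\Big\rangle_{M-1}.$$

By Jensen's inequality,

$$E_0\le2\sum_j\varepsilon_j\bar n_j-G\Big(\sum_j\eta_j\sqrt{\bar n_ja_j}\Big)^2=M\,\frac{2\sum_j\varepsilon_j\xi_j^2a_j-G(\sum_j\eta_j\xi_ja_j)^2}{\sum_j\xi_j^2a_j}.\tag{5}$$

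The occupation distributions form an exponential family, so every positive $\bar n$ with sum $M$ is attained. Moreover, $\bar m_j\le\bar n_j$. This follows from Efron's theorem [12]: for independent log-concave variables, the conditional mean of each is nondecreasing in their sum. The one-level distributions here are log-concave because $2d_j\ge1$.

Define

$$E_j=\sqrt{(\varepsilon_j-\mu)^2-4\eta_j^2\Delta^2},\qquad w_j=\frac{\varepsilon_j-\mu-E_j}{2},\qquad F=2\mu M+\frac{4\Delta^2}G-4\sum_jd_jw_j,\tag{6}$$

on the domain where $\varepsilon_j-\mu\ge2\Delta\eta_j$ for all $j$. The stationary points of $F$ solve the gap and number equations

$$\frac1G=\sum_j\frac{d_j\eta_j^2}{E_j},\qquad M=\sum_jn_j^*,\qquad n_j^*=d_j\Big(\frac{\varepsilon_j-\mu}{E_j}-1\Big).\tag{7}$$

**Lower bound.** Call the half-line $\mu=-b-s\Delta^2$, with $\Delta\ge0$ and $s>0$, *admissible* if

$$c_j\equiv\varepsilon_j+b-\eta_j^2/s\ge0\quad\text{for all }j.\tag{8}$$

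We claim that for every admissible line, even when $\varepsilon_j\neq\eta_j^2$,

$$E_0\ge\inf_{\rm line}F.\tag{9}$$

The idea is to solve a separate gap equation for each configuration. Put $y_j=2\eta_j^2/(\varepsilon_j-\mu+E_j)$. Then $w_j=\Delta^2y_j$, and $y_j$ is the smaller root of

$$\Delta^2y+\eta_j^2/y=\varepsilon_j-\mu.$$

If $c_j=0$, this root is $\min(s,\eta_j^2/s\Delta^2)$. If $c_j>0$, it lies in $(0,s)$ and obeys

$$\Delta^2=\frac{\eta_j^2}{sy_j}-\frac{c_j}{s-y_j}.$$

In both cases $y_j$ is continuous and nonincreasing along the line, it tends to zero, and $0\le w_j\le\eta_j^2/s$.

For a configuration $n$ of any size, let $\Delta(n)$ be the smallest $\Delta\ge0$ with $G\sum_j(n_j+2d_j)y_j\le2$. Equality holds unless $\Delta(n)=0$. Use the weights $y_j(\Delta(m))$ in (4). Since $\Delta(n-1_j)\le\Delta(n)$, the right side of (4) is at least

$$2\sum_jn_j\Big(\varepsilon_j-\frac{\eta_j^2}{y_j}\Big)=2\mu M+2\Delta^2\sum_jn_jy_j=F,$$

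with everything evaluated at $\Delta(n)$. This proves (9).

On the line,

$$E_j^2=(s\Delta^2+c_j-\eta_j^2/s)^2+4c_j\eta_j^2/s.$$

Hence $E_j\ge c_j$, and $F$ is convex in $\Delta^2$. A solution of (7) lying on an admissible line therefore satisfies $E_0\ge F$.

**Upper bound.** At any solution of (7),

$$G\sum_j\eta_j\sqrt{n_j^*(n_j^*+2d_j)}=2\Delta,\qquad F=2\sum_j\varepsilon_jn_j^*-\frac{4\Delta^2}{G},\qquad \sqrt{\frac{n_j^*}{n_j^*+2d_j}}=\frac{w_j}{\Delta\eta_j}.$$

Choose $\bar n=n^*$ in (5). The numbers $\delta_j=\bar n_j-\bar m_j$ are nonnegative and sum to one. Using $\sqrt{1-x}\ge1-x$, we obtain

$$\sum_j\eta_j\sqrt{\bar n_ja_j}\ge\frac{2\Delta}{G}-\sum_j\frac{\delta_jw_j}{\Delta}.$$

Thus $E_0\le F+4\max_jw_j$.

Appendix A shows that, for $\varepsilon_j=\eta_j^2$, the value $\min_\Delta\max_\mu F$ is attained at a solution of (7) on an admissible line. For $\eta_j\le1$ we also have $w_j\le\Delta\le G(M+\sum_jd_j)/2$. Consequently, for all $L$, $M$ and $G>0$,

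$$\boxed{\,0\le E_0-\min_\Delta\max_\mu F\le4\max_jw_j\le2G\Big(M+\sum_jd_j\Big).\,}\tag{10}$$

At zero seniority the last expression is $2g(1+\rho)$. It bounds the error in the total energy.

**Bounds near the BMR point.** Set $d_j=1$ and $G_c=2/(2L+M-1)$. The choice $y_j=1$ in (4) shows that $H\ge0$ for $G\le G_c$. For $G>G_c$, define

$$J=\frac1{G_c}-\frac1G,\qquad S(J)=\max_{x\ge0}\Big[Jx-\sum_j(x-\varepsilon_j)_+\Big].\tag{11}$$

At integer $J\le L$, $S(J)=\varepsilon_1+\dots+\varepsilon_J$, and $S$ is linear in between. It is the energy of a Fermi sea filling $J$ levels. For $0<J\le L-\frac12$,

$$-4S(J+\tfrac12)\le E_0\le-\frac{4M\,S(J)}{M-1+2\sum_j\xi_j^2},\qquad \xi_j^2=\min\Big(\frac{\varepsilon_j}{x},\frac{x}{\varepsilon_j}\Big),\quad x=\varepsilon_{\lceil J\rceil}.\tag{12}$$

The lower bound is (9) on the line $\mu=-\Delta^2$, where

$$F=-4(J+\tfrac12)\Delta^2+4\sum_j(\Delta^2-\varepsilon_j)_+.$$

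For the upper bound, put $u_j=(1-\varepsilon_j/x)_+$, so that $\eta_j\xi_j=\sqrt x(1-u_j)$. Since $\sum_ja_j=2/G+2J$, the numerator in (5) equals

$$x\Big[-4J+2\sum_ju_j^2a_j-G\Big(2J-\sum_ju_ja_j\Big)^2\Big].$$

One of the $\xi_j$ equals one, so $Z_M\ge Z_{M-1}$ and $\bar m_j\le\bar n_j\le\xi_j^2a_j$. This gives $u_ja_j\le2$, so the numerator is at most $-4S(J)$. The denominator is at most $M-1+2\sum_j\xi_j^2$, which proves (12).

## IV. Quantum phase diagram

Put $E(\varepsilon)=\sqrt{(\varepsilon-\mu)^2-4\varepsilon\Delta^2}$ and $n(\varepsilon)=(\varepsilon-\mu)/E(\varepsilon)-1$. The function $F/L$ converges uniformly on bounded sets. The optimal $\Delta$ is bounded, and $F\le2\mu M+4\Delta^2/G$ confines the optimal $\mu$. Equation (10) therefore gives

$$\mathcal E\equiv\lim\frac{E_0}L=\min_{\Delta\ge0}\ \max_{\mu\le\mu_0(\Delta)}\mathcal F,\qquad \mathcal F=2\mu\rho+\frac{4\Delta^2}g+2\int(E-\varepsilon+\mu)\,d\sigma.\tag{13}$$

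Here $\mu_0=-\Delta^2$ for $\Delta\le1$, and $\mu_0=1-2\Delta$ for $\Delta\ge1$. We call a solution of

$$\frac1g=\int\frac{\varepsilon}{E}\,d\sigma,\qquad\rho=\int n\,d\sigma$$

*regular* if $\Delta>0$ and $\mu<\mu_0$. The couplings $g_c=2/(2+\rho)$ and $g_\infty=2/\rho$ are those of Ref. [7].

To locate the second transition, define for $p\ge1$

$$R(p)=\int\frac{(\varepsilon+p)\,d\sigma}{\sqrt{(1-\varepsilon)(p^2-\varepsilon)}}-1,\tag{14}$$

$$\frac1{g(p)}=\frac1{1+p}\Big[1+\rho-p\int\sqrt{\frac{1-\varepsilon}{p^2-\varepsilon}}\,d\sigma\Big].\tag{15}$$

For $D=1$, $R$ is infinite. For $D\ge2$, it is finite and strictly decreasing on $p>1$, and $R(1)$ is finite only for $D\ge3$. If $\rho\le R(\infty)$, set $g_\pi=\infty$. Otherwise, let $p_0$ be the smallest $p\ge1$ with $R(p)\le\rho$, and set $g_\pi=g(p_0)$.

There are three regimes. The first follows from Sec. III together with $E_0\le2\varepsilon_1M$. The other two are derived in Appendix B.

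1. For $g\le g_c$, $\mathcal E=0$.
2. For $g_c<g<g_\pi$, there is a regular solution, and the pairs follow the bounded distribution $n(\varepsilon)$. This is the PBS.
3. For $g>g_\pi$, there is a $p>p_0$ with $g=g(p)$. A density $\rho-R(p)>0$ of pairs then condenses at the zone corner. Precisely, the limiting distribution of pairs has an atom of this weight at $\varepsilon=1$.

The third phase is absent from the chain. For $D\ge2$ it occurs at every density above $R(\infty)=\int(1-\varepsilon)^{-1/2}d\sigma-1$. For $D\ge3$ and $\rho\ge R(1)$, its boundary is exactly $g_\pi=g_\infty$. The coupling at which the pairons diverge [7] then marks a phase transition.

We turn to the BMR point. Let $f=1/g_c-1/g$, and define $\varepsilon_F$ by $\mathcal N(\varepsilon_F)=f$. As $f\to0^+$ (Appendix C),

$$\boxed{\,\mathcal E=-4\int_0^{\varepsilon_F}\varepsilon\,d\sigma+O(f^r)\quad\text{for every }r.\,}\tag{16}$$

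The leading term is $-4Df\varepsilon_F/(D+2)$, which is proportional to $(g-g_c)^{1+2/D}$.

| $D$ | $\mathcal E$ as $f\to0^+$ | Singularity at $g_c$ |
|---|---|---|
| 1 | $-2f+\frac2\pi\sin\pi f\simeq-\frac{\pi^2}3f^3$ | third order |
| 2 | $-\pi f^2$ | second order |
| 3 | $-\frac15(6\pi^2)^{2/3}f^{5/3}$ | infinite second derivative |

The cubic term for $D=1$ is the result of Ref. [7].

The Fermi sea is also resolved level by level. Keep $J>0$ fixed as $L\to\infty$, so that $g-g_c=O(1/L)$. Appendix D proves that

$$\boxed{\,E_0=-4S(J)\,[1+o(1)].\,}\tag{17}$$

It also proves that, for noninteger $J$, all but $o(M)$ pairs on average occupy the *Fermi shell*. This shell consists of the levels with $\varepsilon_j/\varepsilon_{\lceil J\rceil}\to1$.

For the chain, $L^2E_0\to-\pi^2J(4J^2-1)/12$ at integer $J$, with linear interpolation in between. The condensate sits at $\pm k$ with $k=(2\lceil J\rceil-1)\pi/2L$, and it jumps to the next level at each integer $J$. On this scale the continuous transition splits into infinitely many first-order ones.

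## V. Nature of excitations

Let $\delta E$ be the gap above the ground state of $N=2M$ bosons, with all seniority sectors included. Throughout the PBS,

$$\boxed{\,\lim_{L\to\infty}\delta E=2\min_{0\le\varepsilon\le1}E(\varepsilon)>0.\,}\tag{18}$$

The error in (10) is as large as the gap, so a finer estimate is needed. Let $E_0^{(e,d)}$ be the ground-state energy after adding a level of energy $e\in(0,1]$ and weight $d\in\{\frac12,1\}$. Appendix E proves that

$$E_0(M-1)-E_0(M)=-2\mu+o(1),\tag{19}$$

$$E_0^{(e,d)}(M)-E_0(M)=2d\,[E(e)-e+\mu]+o(1).\tag{20}$$

These hold uniformly in $e$, along any sequence of systems with the given limits $\sigma$, $\rho$ and $g$. They can therefore be iterated finitely many times.

**Broken pairs.** Raising $d_j$ by $1/2$ has the same effect on $E_0$ as adding a coincident level of weight $1/2$. Indeed, the summed generators produce from the vacuum an invariant subspace of weight $d_j+1/2$. That subspace contains a positive vector, and hence the ground state.

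For bounded $\nu=\sum_j\nu_j$, Eqs. (19) and (20) then give the lowest excitation energy of the sector as

$$\sum_j\nu_j\varepsilon_j-\mu\nu+\sum_j\nu_j[E(\varepsilon_j)-\varepsilon_j+\mu]+o(1)=\sum_j\nu_jE(\varepsilon_j)+o(1).$$

Large $\nu$ cannot compete. On the admissible line through the finite-size solution, $E_j\ge c_j\ge c_0>0$ (Appendix B). By (9), the energy in the sector is at least

$$\inf_{\rm line}\Big(F+\sum_j\nu_jE_j\Big)\ge E_0+c_0\nu-O(1).$$

Since $\nu$ is even, the cheapest broken-pair state costs $2\min E+o(1)$.

**Zero seniority.** It suffices to treat generic $\varepsilon_j$ and $G$, because at each $L$ we may perturb them by arbitrarily little. We thus assume that the $\varepsilon_j$ are distinct and that $T$ has simple spectrum.

We first show that the Bethe states are complete. For small $G$, Eq. (3) describes the equilibrium of unit charges repelled by fixed charges at $0,\varepsilon_1,\dots,\varepsilon_L$. As in Stieltjes' argument [13], each distribution of $M$ charges among the $L$ bounded intervals has a nondegenerate energy minimum. The resulting $\binom{M+L-1}{M}$ states are pairwise nonproportional, by unique factorization of polynomials in the $K_j^+$. Since $H$ has simple spectrum at small $G$, they exhaust the sector.

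These solutions are algebraic functions of $G$. Equation (3) and the identity

$$\det(z-H)=\prod_{\rm solutions}\Big(z-2\sum_\alpha e_\alpha\Big)$$

therefore continue analytically. For all but finitely many $G$, the spectrum is simple and every eigenstate has Bethe form.

Next we show that *every excited state has a real pairon in* $(\varepsilon_1,\varepsilon_L)$. Represent states by homogeneous polynomials, with $K_j^+=t_j$ and $K_j^-=t_j\partial_j^2+2d_j\partial_j$. Suppose an eigenstate $\psi$ of energy $E_\psi$ has no such pairon. Then no factor $\sum_j\eta_jt_j/(\varepsilon_j-e_\alpha)$ vanishes for $t\ge0$, $t\ne0$. Since $\psi$ can be chosen real, we may take it positive there, like the ground state $\psi_0$.

Let $\lambda=\min\psi/\psi_0$, attained at $t^*$. The function $\chi=\psi-\lambda\psi_0$ is nonnegative and vanishes at $t^*$. At that point, $\partial_j\chi=0$ and $\partial_j^2\chi\ge0$ if $t_j^*>0$, while $\partial_j\chi\ge0$ if $t_j^*=0$. Hence

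$$(E_\psi-E_0)\psi(t^*)=(H\chi)(t^*)\le0,$$

so $\psi$ is the ground state.

Finally, let $e$ be such a real pairon of an excited state. The other pairons solve (3) for $M-1$ pairs, with the same $G$ and an extra level $(e,d=1)$. This is because $M+\sum_jd_j$ is unchanged. Therefore

$$E_\psi\ge2e+E_0^{(e,1)}(M-1)=E_0(M)+2E(e)+o(1),\tag{21}$$

which completes the proof of (18). The interpretation of trapped pairons as elementary excitations comes from the fermionic BCS model [5,14].

Near $g_c$, the minimum of $E(\varepsilon_{\bf k})$ lies on a surface enclosing a fraction $f[1+o(1)]$ of the Brillouin zone. The limiting gap has an essential singularity (Appendix C),

$$\ln\delta E\sim-\frac{\rho}{2Df},\qquad f\to0^+.\tag{22}$$

For $D=1$ this matches the exponential scale in the appendix of Ref. [7].

## VI. Outlook

We have bounded the energy of the $p$-wave Bose model at every finite size. From these bounds we derived its phase diagram, its critical behavior at $g_c$, and its superfluid gap in every dimension. The third-order transition of Ref. [7] is the one-dimensional case of a general law, in which the energy is that of a Fermi sea with filling $1/g_c-1/g$.

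We have not determined the order of the transition at $g_\pi$, or the splitting of the avoided crossings at integer $J$. Inequalities (4) and (9) do not use integrability, so they may also apply to the trapped systems relevant to the quantum liquids proposed in Ref. [7].

## Appendix A: Seniority and admissibility

**The ground state has zero seniority.** Let $\psi>0$ be the lowest state of a sector with even $\nu>0$. Choose nonnegative integers with $r_j+r_j'=\nu_j$ and $\sum_jr_j=\sum_jr_j'$. Shifting $\psi$ by $n\to n+r$ and by $n\to n+r'$ gives two zero-seniority states. Their mean kinetic energy equals that of $\psi$, including $\sum_j\varepsilon_j\nu_j$.

On each level,

$$(n+r+1)(n+r'+2)\ge(n+1)(n+2+\nu_j),$$

and the same holds with $r$ and $r'$ exchanged. By the arithmetic-geometric mean inequality, the averaged off-diagonal elements of $B^\dagger B$ do not decrease. The diagonal elements increase strictly, since for $\nu_j>0$ the average of $(n+r)(n+r+1)$ over the two shifts exceeds $n(n+1+\nu_j)$. One of the shifted states thus has lower energy.

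**The optimal point lies on an admissible line.** For $\Delta>0$, $F$ is strictly concave in $\mu$, and its derivative runs from $2M$ to $-\infty$. So $\Phi(\Delta)=\max_\mu F$ is attained at a unique interior point $\mu(\Delta)$, which is smooth in $\Delta$.

We have $\Phi(0^+)=2\varepsilon_1M$ and $\Phi(\infty)=\infty$. Also $\Phi\le2M(\varepsilon_1-2\Delta\eta_1)+4\Delta^2/G$. Hence $\Phi$ has a global minimum at some $\Delta_*>0$, and (7) holds there.

If $\Delta_*<\eta_1$, take $s=\eta_1/\Delta_*>1$. Then $c_j$ increases with $j$, and $c_1=\varepsilon_1-\mu-2\Delta_*\eta_1>0$. If $\Delta_*>\eta_L$, the choice $s=\eta_L/\Delta_*$ works in the same way.

Otherwise take $s=1$. We must show that $c(\Delta)=-\mu(\Delta)-\Delta^2$ is nonnegative at $\Delta_*$. Since $\mu(\Delta)$ is interior, $c>-(\eta_j-\Delta)^2$ for all $j$, and so $c(\eta_j)>0$.

Suppose $c(\Delta_*)<0$. Then $c$ vanishes at two points $\Delta_1<\Delta_*<\Delta_2$ lying between the same consecutive $\eta_j$. On that interval $F(\Delta,-\Delta^2)$ is affine in $\Delta^2$, so

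$$\min\{\Phi(\Delta_1),\Phi(\Delta_2)\}\le F(\Delta_*,-\Delta_*^2)<\Phi(\Delta_*).$$

This contradicts minimality.

## Appendix B: Superfluid and zone-corner phases

**The range $g_c<g<g_\infty$.** Here $0<f<1$. With $c=-\mu-\Delta^2\ge0$,

$$\mathcal F=2\Delta^2(1-2f)-2c(1+\rho)+2\int(E-\varepsilon)\,d\sigma,\qquad E^2=(\Delta^2+c-\varepsilon)^2+4c\varepsilon.\tag{B1}$$

This function is convex in $\Delta^2$ and concave in $c$. It tends to $+\infty$ along $c=0$, and it equals $-2c\rho$ along $\Delta=0$. By the minimax theorem it has a saddle point in the closed quadrant.

A saddle with $c=0$ would have $\Delta^2=\varepsilon_F\in(0,1)$. There $\partial_c\mathcal F=+\infty$, which is impossible. A saddle with $\Delta=0$ would have $c=0$. The saddle is therefore a regular solution.

**The range up to $g_\pi$.** For $\Delta<1$, $\int n\,d\sigma$ diverges as $\mu\to\mu_0$. For $\Delta\ge1$, it increases to $R(2\Delta-1)$. The number equation thus has a solution $\mu(\Delta)<\mu_0$ exactly when $0<\Delta<\Delta_0=(1+p_0)/2$, where $\Delta_0=\infty$ if $\rho\le R(\infty)$.

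Along this curve the gap equation defines a continuous coupling, which takes every value in $(g_c,g_\infty)$. There are three cases.

- If $\Delta_0=1$, then $g_\pi=g_\infty$ and nothing remains to prove.
- If $1<\Delta_0<\infty$, then $\mu\to-p_0$ at the endpoint. By dominated convergence the coupling tends to $g(p_0)$, because $1/g(p)=\int(\varepsilon/E)\,d\sigma+[\rho-R(p)]/(1+p)$ at $\Delta=(1+p)/2$, $\mu=-p$.
- If $\Delta_0=\infty$, the coupling diverges, because $2\Delta\le g(1+\rho)$.

So every $g\in(g_c,g_\pi)$ has a regular solution.

Through a regular solution draw the line with $s=\min(1,1/\Delta)$. The continuum version $c(\varepsilon)$ of (8) is at least $\mu_0-\mu>0$. The function $\mathcal F$ is strictly convex along this line and strictly concave in $\mu$. Thus $\mathcal F=\mathcal E$ at the solution, and its Hessian is nondegenerate. By the implicit function theorem, solutions of (7) converge to it. For large $L$, the lines through them with the same $s$ have $c_j\ge c_0>0$.

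**Expectation values.** Call a sequence of normalized states *low* if $M/L\to\rho$ and $\langle H\rangle/L\to\mathcal E$. We use Griffiths' perturbation argument [15]. For continuous $\varphi$ and $\zeta$, replace

$$\varepsilon_j\to\varepsilon_j+t\varphi(\varepsilon_j),\qquad\eta_j\to\eta_j[1+t\zeta(\varepsilon_j)].$$

The line remains admissible for small $t$ of either sign, and $\mathcal F$ has a unique minimum on it. Hence (9) gives

$$\liminf\langle H_t\rangle/L\ge\mathcal E+t\,\partial_t\mathcal F+o(t).$$

Since $\langle H_t\rangle/L$ is quadratic in $t$ with bounded coefficients, its linear coefficient converges to $\partial_t\mathcal F$. Every low sequence thus satisfies

$$\frac1L\sum_j\varphi(\varepsilon_j)\langle n_j\rangle\to\int\varphi\,n\,d\sigma,\qquad G^2\,{\rm Re}\Big\langle B^\dagger\sum_j\zeta(\varepsilon_j)\eta_jK_j^-\Big\rangle\to4\Delta^2g\int\frac{\zeta\,\varepsilon}E\,d\sigma.\tag{B2}$$

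**The range $g>g_\pi$.** Since $g(p)\to\infty$ as $p\to\infty$, there is a $p>p_0$ with $g(p)=g$. Take $\Delta=(1+p)/2$, $\mu=-p$ and $s=1/\Delta$. This line is admissible, with

$$c(\varepsilon)=(\Delta-1)(1-\varepsilon).$$

Along it $\mathcal F$ is strictly convex in $\Delta^2$, and its derivative at our point is $4/g-4/g(p)=0$. Hence $\mathcal E\ge\mathcal F$.

Because $R(p)<\rho$, the maximum over $\mu$ at this $\Delta$ is attained at $\mu_0=-p$. Equation (13) then gives $\mathcal E\le\mathcal F$.

The perturbation argument still applies to every $\varphi$ that vanishes near $\varepsilon=1$. The pairs in $[0,1)$ therefore have distribution $n\,d\sigma$, of total weight $R(p)$. The remaining weight $\rho-R(p)$ sits at $\varepsilon=1$.

## Appendix C: Behavior near the critical point

Put $q=\Delta^2+c$. The stationarity conditions for (B1) are

$$f=\frac12\int\Big(1+\frac{q-\varepsilon}E\Big)d\sigma,\qquad\rho=\int\Big(\frac{q+\varepsilon}E-1\Big)d\sigma.\tag{C1}$$

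The first gives $\mathcal N(q)\le2f$, so $q\to0$ as $f\to0$.

Fix a small $\theta>0$. For $|\varepsilon-q|>\theta q$, the second integrand is at most $2\min(q,\varepsilon)/|q-\varepsilon|$. This is bounded and tends to zero pointwise, so it contributes $o(1)$. On the remaining interval,

$$(q+\varepsilon)\varrho(\varepsilon)=D\,\mathcal N(q)[1+O(\theta)+o(1)],\qquad\int\frac{d\varepsilon}E=\ln\frac qc+O_\theta(1).$$

Letting $\theta\to0$ after $f\to0$ gives

$$D\,\mathcal N(q)\ln(q/c)\to\rho.\tag{C2}$$

In particular, $c$ is smaller than every power of $q$.

The function $\frac12[1+(q-\varepsilon)/E]$ differs from the indicator of $\varepsilon<q$ by at most $\min\{1,c/(q-\varepsilon)^2\}$. Splitting the integral at $|q-\varepsilon|=c^{1/4}$ shows that $\mathcal N(q)/f\to1$. Therefore $\ln c\sim-\rho/(Df)$.

Since $E^2=(\varepsilon-\Delta^2+c)^2+4\Delta^2c$, the minimum of $E$ is $2\Delta\sqrt c$, attained at $\varepsilon=\Delta^2-c\sim\varepsilon_F$. This proves (22).

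Finally, the saddle property in the variables $(\Delta^2,c)$ gives

$$\mathcal F(\varepsilon_F,0)\le\mathcal F(\Delta^2,0)\le\mathcal E\le\mathcal F(\varepsilon_F,c)\le\mathcal F(\varepsilon_F,0)+2\sqrt{c(c+4)}.$$

Here $\mathcal F(\varepsilon_F,0)=-4\int_0^{\varepsilon_F}\varepsilon\,d\sigma$, which proves (16).

## Appendix D: Finite-size scaling

Fix $J>0$. The ratios $\varepsilon_j/\varepsilon_1$ have limits $\lambda_j$, and $\lambda_j\to\infty$ with $j$. In (12) we have $\sum_j\xi_j^2=o(L)$, which gives the upper bound in (17).

Let $\psi$ be the ground state. Using it as a trial state at the coupling corresponding to $J+1$ gives $G^2\|B\psi\|^2\le4S(J+\frac32)$. Hence

$$G\|B\psi\|=O(\eta_1),\qquad\langle T\rangle=O(L\varepsilon_1),\qquad\langle H(G_c)\rangle=O(\varepsilon_1).\tag{D1}$$

**Localization.** Choose a fixed $r>\lceil J\rceil$ such that, for large $L$,

$$\sum_j(1-\varepsilon_j/\varepsilon_*)_+\ge J,\qquad\varepsilon_*=\frac{\rho\,\varepsilon_r}{2\rho+4}.$$

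Let $h$ be a large integer and put $h_j=h^{3^j}$. For $j<r$, let $\theta_j(n_j)$ equal $0$ below $h_j$, equal $\pi/2$ above $2h_j$, and be linear in between. Define

$$\chi_i=\sin\theta_i\prod_{j<i}\cos\theta_j\quad(i<r),\qquad\chi_r=\prod_{j<r}\cos\theta_j.$$

Then $\sum_i\chi_i^2=1$.

Write $(B\psi)(m)=\sum_jb_j(m)$ as in Sec. III, with $b_j\ge0$. The IMS localization formula [16] reads

$$\sum_i\langle\chi_i\psi|H|\chi_i\psi\rangle-E_0=\frac G2\sum_{m,j,l}b_jb_l\sum_i[\chi_i(m+1_j)-\chi_i(m+1_l)]^2.$$

The last sum is at most $2\gamma_j^2+2\gamma_l^2$. Here $\gamma_j=\pi/2h_j$ if $j<r$ and $m_j<2h_j$, and $\gamma_j=0$ otherwise. By (D1), the right side is at most

$$2G\|B\psi\|\sum_{j<r}\eta_j\Big(\frac\pi{2h_j}\Big)^2(2h_j+1)=O(\varepsilon_1/h).$$

We now apply (4) to each $\chi_i\psi$. Weights are needed only for $m=n-1_j$ with $n$ in its support.

**The regions $i<r$.** Put $u_j=1-\varepsilon_j/\varepsilon_i$ for $j<i$, and $X(m)=2J-\sum_{j<i}(m_j+2)u_j$. Choose

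$$y_j=1-u_j\quad(j<i),\qquad y_i=1-\frac{X}{m_i+2},\qquad y_j=1\quad(j>i).$$

The constraint in (4) holds with equality. On the support, $|X|=O(h_{i-1})$ and $n_i\ge h_{i-1}^3$, so $y_i>0$. The right side of (4) becomes

$$-2\varepsilon_i\sum_{j<i}n_ju_j-\frac{2\varepsilon_in_iX(n)}{n_i+1-X(n)}=-4S_i+O(\varepsilon_1/h),$$

where $S_i=J\varepsilon_i-\sum_j(\varepsilon_i-\varepsilon_j)_+\le S(J)$.

**The region $i=r$.** Use $u_j=(1-\varepsilon_j/\varepsilon_*)_+$ in $X$, and take $y_j=1-u_j$ for $j<r$. For $j\ge r$, take

$$y_j=1-\frac{X}{\sum_{l\ge r}(m_l+2)}.$$

The constraint again holds with equality. By the choice of $r$, $-X(n)\ge\sum_jn_ju_j\ge0$. The levels $j\ge r$ contribute at least

$$2\varepsilon_r|X|\Big[\frac{\rho}{\rho+2}-o(1)\Big]\ge2\varepsilon_*|X|.$$

The other levels contribute $-2\varepsilon_*\sum_jn_ju_j$, so the total is nonnegative.

Combining the regions, for large $L$,

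$$E_0\ge-4\sum_{i<r}S_i\|\chi_i\psi\|^2-O(\varepsilon_1/h).\tag{D2}$$

Taking $L\to\infty$ and then $h\to\infty$ proves (17).

**Position of the condensate.** For noninteger $J$, the function $Jx-\sum_j(x-\lambda_j)_+$ has its unique maximum at $x=\lambda_{\lceil J\rceil}$. Compare (D2) with the upper bound. It follows that, with probability $1-O(1/h)-o(1)$, some level of the Fermi shell holds at least $h$ pairs.

Fix a level $i$ in the shell and a level $j$ outside it. Apply (4) at $G_c$ with $y_l=\eta_l/\bar\eta(m)$ for $l=i,j$, and $y_l=1$ otherwise. Here $\bar\eta$ is the average of $\eta_i$ and $\eta_j$ with weights $m_i+2$ and $m_j+2$. It differs by $O(\eta_1/(n_i+n_j))$ from the average with weights $n_i$ and $n_j$. Therefore

$$H(G_c)\ge(\eta_i-\eta_j)^2\min(n_i,n_j)-O(\varepsilon_1).$$

By (D1), $\langle\min(n_i,n_j)\rangle=O(1)$. So $n_j\ge h$ has probability $O(1/h)+o(1)$, and $\langle n_j\rangle/M\to0$.

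Finally, the bound on $\langle T\rangle$ gives $\limsup\sum_{j>l}\langle n_j\rangle/M=O(1/\lambda_l)$. Letting $l\to\infty$ shows that the fraction of pairs in the Fermi shell tends to one.

## Appendix E: Removing a pair and adding a level

Throughout this appendix $(\Delta,\mu)$ is a regular solution, so (B2) applies.

**Proof of (19).** Let $B_1=\sum_j\varepsilon_j\eta_jK_j^-$ and $C=[B,B^\dagger]=2\sum_j\varepsilon_jK_j^z$. Then

$$[H,B]=-2B_1+GCB.$$

On sectors with $O(L)$ pairs, the operators $B$, $B^\dagger$, $B_1$, $C$ and their commutators have norm $O(L)$.

Let $\phi$ be low. By (B2), both $G\|B\phi\|$ and $G\|B^\dagger\phi\|$ tend to $2\Delta>0$. Also

$$\|(H-E_0)\phi\|^2\le\|H-E_0\|\,\langle H-E_0\rangle_\phi=o(L^2),$$

and $[H,B]=O(L)$. Thus the normalized states $B\phi$ and $B^\dagger\phi$ are low. Applying (B2) to $\phi$ and $B\phi$, and using the gap equation,

$$\frac{{\rm Re}\langle B^\dagger[H,B]\rangle_\phi}{\langle B^\dagger B\rangle_\phi}\to-2g\int\frac{\varepsilon^2}E\,d\sigma+2g\int\frac{\varepsilon(\varepsilon-\mu)}E\,d\sigma=-2\mu.\tag{E1}$$

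Let $\phi_n$ be the normalized state $B^n\psi$, where $\psi$ is the ground state and $n$ is fixed. Commuting $H$ through $B^n$ produces $n$ terms. Each equals the ratio in (E1) for $\phi_{n-1}$, up to a reordering error $O(1/L)$. Hence

$$\langle H\rangle_{\phi_n}=E_0(M)-2\mu n+o(1).\tag{E2}$$

This gives $E_0(M-1)\le E_0(M)-2\mu+o(1)$. For the reverse inequality, apply $B^\dagger$ to the ground state with $M-1$ pairs and use

$${\rm Re}\langle B[H,B^\dagger]\rangle=-{\rm Re}\langle B^\dagger[H,B]\rangle+O(L).$$

**Upper bound in (20).** By passing to subsequences, we may assume that $e$ converges. Let $K^\pm$ and $\hat n$ act on the added level. The enlarged Hamiltonian is

$$H'=H+2e\hat n-G\sqrt e\,(K^+B+B^\dagger K^-)-GeK^+K^-.$$

Take a normalized trial state $\sum_n\alpha_n|n\rangle\otimes\phi_n$ with finitely many terms. By (E2), its energy is $E_0(M)+\langle\alpha|H_e|\alpha\rangle+o(1)$, where

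$$H_e=2(e-\mu)\hat n-2\Delta\sqrt e\,(K^++K^-).$$

A Bogoliubov transformation gives $\inf H_e=2d[E(e)-e+\mu]$. This proves the upper bound.

**Lower bound in (20).** Let $\psi'$ be the ground state of $H'$, with energy $E_0'\le E_0(M)$.

We first bound $\langle\hat n\rangle$. The line through the solution of (7) for $H'$ remains admissible for $H'-c_0\hat n$. This perturbation changes only one $w_j$, which stays in $[0,1/s]$. By (9) and the upper bound of Sec. III, $H'-c_0\hat n\ge E_0'-O(1)$. Thus $\langle\hat n\rangle=O(1)$.

Put $\chi=(1-\hat n/n_0)_+$. Then $\|\chi\psi'\|^2=1-O(1/n_0)$, and

$$\langle\chi\psi'|H'-E_0'|\chi\psi'\rangle=\tfrac12\langle[\chi,[H',\chi]]\rangle=O(n_0^{-2}),$$

both uniformly in $L$.

Write the normalized state $\chi\psi'$ as $\sum_{n<n_0}\alpha_n|n\rangle\otimes\phi_n'$, with $\alpha_n\ge0$ and $\|\phi_n'\|=1$. At fixed $n_0$, pass to a subsequence on which the $\alpha_n$ converge. Then

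$$E_0'+O(n_0^{-2})\ge\sum_n\alpha_n^2\big(\langle H\rangle_{\phi_n'}+2en\big)-2\sqrt e\sum_n\sqrt{(n+1)(n+2d)}\,\alpha_n\alpha_{n+1}G\|B\phi_n'\|-o(1).$$

By (19), $\langle H\rangle_{\phi_n'}\ge E_0(M)-2\mu n-o(1)$. Since $E_0'\le E_0(M)$, every $\phi_n'$ with $\lim\alpha_n>0$ is low, so $G\|B\phi_n'\|\to2\Delta$. The right side is therefore at least $E_0(M)+\inf H_e-o(1)$. Letting $n_0\to\infty$ proves (20).

## References

[1] J. Dukelsky, C. Esebbag, and P. Schuck, Phys. Rev. Lett. **87**, 066403 (2001).

[2] J. Dukelsky, S. Pittel, and G. Sierra, Rev. Mod. Phys. **76**, 643 (2004).

[3] M. Ibañez, J. Links, G. Sierra, and S.-Y. Zhao, Phys. Rev. B **79**, 180501(R) (2009).

[4] S. M. A. Rombouts, J. Dukelsky, and G. Ortiz, Phys. Rev. B **82**, 224510 (2010).

[5] R. W. Richardson, J. Math. Phys. **18**, 1802 (1977).

[6] Y. Shen, P. S. Isaac, and J. Links, arXiv:1807.00428.

[7] S. Lerma-Hernández, J. Dukelsky, and G. Ortiz, *Integrable model of a $p$-wave bosonic superfluid*, arXiv:1908.02821.

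[8] R. W. Richardson, J. Math. Phys. **9**, 1327 (1968).

[9] A. A. Ovchinnikov, arXiv:math-ph/0405047.

[10] J. V. Pulé and V. A. Zagrebnov, arXiv:math-ph/0603061.

[11] J. Barta, C. R. Acad. Sci. Paris **204**, 472 (1937).

[12] B. Efron, Ann. Math. Statist. **36**, 272 (1965).

[13] T. J. Stieltjes, Acta Math. **6**, 321 (1885).

[14] J. M. Román, G. Sierra, and J. Dukelsky, Phys. Rev. B **67**, 064510 (2003).

[15] R. B. Griffiths, J. Math. Phys. **5**, 1215 (1964).

[16] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987), Chap. 3.
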